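\documentclass[DIV=12,numbers=enddot,leqno,bibliography=totoc]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1} --- \ignorespaces}{\par\medskip}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\qW}{q\textup{-}\mathbb{W}}
\newcommand{\qHdg}{q\textup{-Hdg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\qpow}{[\![q-1]\!]}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\im}{im}

\title{$q$-Hodge cohomology by monomials}
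\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract. --- }Wagner proved that the cohomology of the $q$-Hodge complex modulo $q^m-1$ is the $(q-1)$-completed $q$-de Rham--Witt complex. We give a short proof of this theorem, valid over every torsion-free $\Lambda$-ring. It consists of a computation with monomials and a flat base change, and it treats all $m$ at once. The only non-elementary input is the theorem of van der Kallen and Borger on Witt vectors of \'etale maps.
\end{abstract}

\tableofcontents

\section{Introduction}

A $q$-difference operator depends on a choice of coordinates. It is therefore remarkable when the cohomology of a complex of such operators has a description in which no coordinates appear. This note is about one such description, found by Wagner \cite{W1}.

\begin{numpar}{$q$-Hodge complexes.}
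Let $A$ be a $\Lambda$-ring and let $(R,\square)$ be a \emph{framed smooth $A$-algebra}, that is, an $A$-algebra with an \'etale map $\square\colon A[T_1,\dots,T_n]\to R$. The substitutions $T_i\mapsto qT_i$ extend to endomorphisms $\gamma_i$ of $R\qpow$. The Koszul complex of the operators $(\gamma_i-1)/T_i$ is the \emph{$q$-Hodge complex} $\qHdg^*_{R/A,\square}$. This is Pridham's variant \cite{Pri} of the $q$-de Rham complex from \cite{Sch}.

The \emph{$q$-de Rham--Witt complexes} $\qW_m\Omega^*_{R/A}$ of \cite{W1}, on the other hand, are defined by a universal property that doesn't involve $\square$; see Definition~\ref{def:qDRW}. The two constructions are related as follows.
\end{numpar}

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $A$ be a torsion-free $\Lambda$-ring and $(R,\square)$ a framed smooth $A$-algebra. For every $m\geqslant 1$ there is a canonical isomorphism of commutative differential-graded $A[q]$-algebras
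\[
\bigl(\qW_m\Omega^*_{R/A}\bigr)^\wedge_{(q-1)}\xrightarrow{\ \cong\ }\HH^*\bigl(\qHdg^*_{R/A,\square}/(q^m-1)\bigr)\,,
\]
where the target carries the Bockstein differential.
\end{thm}

For perfectly covered $A$, this is \cite[Theorem~4.27]{W1}. Such rings are torsion-free, and our isomorphism is the same map as Wagner's (Remark~\ref{rem:same}).

\begin{numpar}{The existing proof.}
In \cite{W1}, the theorem rests on a Koszul resolution for $q$-Witt vectors, on the construction of Frobenius operators on $\qW_m\Omega^*$, and on \'etale base change for $\qW_m\Omega^*$. The comparison map is glued from its $p$-completions. For $m=p^\alpha$, it is shown to be bijective in a simultaneous induction on four statements, which uses prismatic cohomology, the crystalline Poincar\'e lemma, and the Cartier isomorphism. That argument is itself a simplification of the one in Wagner's master thesis, and we know of no other. The sequel \cite{W2} proves a derived variant over the Habiro ring, and refers to \cite{W1} for the statement above.
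\end{numpar}

\begin{numpar}{A direct proof.}
We won't need any of these tools. The argument has three steps.
\begin{enumerate}
\item The axioms alone imply that the image of each Verschiebung $V_p$ is an ideal (Lemma~\ref{lem:ideal}). This replaces the Frobenius operators. For $P=A[T_1,\dots,T_n]$ it yields monomial generators of $\qW_m\Omega^*_{P/A}$.
\item These generators satisfy some obvious relations. One lemma on Koszul complexes (Lemma~\ref{lem:koszul}) shows that the same generators and relations present the $q$-Hodge cohomology of $P$. This proves the theorem for $P$, even before completion.
\item For general $R$, the comparison map is obtained by lifting along the \'etale map of ordinary Witt rings $\W_m(P)\to\W_m(R)$. We then have maps
\[
\W_m(R)\otimes_{\W_m(P)}\qW_m\Omega^*_{P/A}\longrightarrow\qW_m\Omega^*_{R/A}\longrightarrow\HH^*\bigl(\qHdg^*_{R/A,\square}/(q^m-1)\bigr)\,.
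\]
The first is surjective by unramifiedness. The composition becomes bijective after completion, by flatness. So both maps become bijective after completion.
\end{enumerate}
The longer route of \cite{W1} also yields results that we don't reprove, such as the Frobenius operators before completion and the $p$-adic comparison with de Rham complexes.
\end{numpar}

\begin{numpar}{Earlier work.}
All objects in Theorem~\ref{thm:intro} are taken from \cite{W1}. So are the map $c_m$ for $\Lambda$-rings, the operators $F$ and $V$ on $q$-Hodge cohomology, and the idea of deducing the Teichm\"uller relation from torsion-freeness. The $q$-Hodge complex of $R$ is already written as a completed flat base change in the proof of \cite[Lemma~4.24]{W1}, where this serves to control torsion. For the degree-$0$ part of the polynomial case, see \cite[Proposition~2.36]{W1} and \cite[Examples~2.8]{BG}. We prove whatever we use from these sources.

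Decomposing the de Rham--Witt complex of a polynomial ring by weights goes back to Deligne and Illusie \cite[I.2]{Ill} and to Langer--Zink \cite[\S2]{LZ}. Its description by Bockstein differentials is due to Illusie--Raynaud \cite{IR}, following a suggestion of Katz. Our overall plan, a computation in coordinates followed by \'etale base change, is the one that Bhatt--Morrow--Scholze use for $A\Omega$ in \cite[\S\S10--11]{BMS}. There, a basis and \'etale base change for the de Rham--Witt side are available beforehand. Our contribution is to do without both, by means of steps (a)--(c).
\end{numpar}

\begin{numpar}{Notation and conventions.}
\emph{Torsion-free} means $\Z$-torsion-free. A $\Lambda$-structure on a torsion-free ring amounts to commuting Frobenius lifts $\psi^p$ for all primes $p$, and we put $\psi^{de}=\psi^d\psi^e$. Throughout, $A$ is a torsion-free $\Lambda$-ring, and $P=A[T_1,\dots,T_n]$ is a $\Lambda$-ring via $\psi^p(T_i)=T_i^p$.

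We write $[u]_{q^d}=(q^{ud}-1)/(q^d-1)$. This is congruent to $u$ modulo $q^d-1$. By $M^\wedge$ we denote the ordinary $(q-1)$-adic completion, taken degree-wise. We abbreviate ``differential-graded'' to ``dg''. In a \emph{commutative} dg algebra, elements of odd degree are required to square to zero.
\end{numpar}

\begin{numpar}{Leitfaden.}
\S\ref{sec:witt} contains the definitions on the Witt vector side and step~(a). In \S\ref{sec:hodge} we explain how to map into $q$-Hodge cohomology. Steps~(b) and~(c) are carried out in \S\ref{sec:poly} and \S\ref{sec:etale}.
\end{numpar}

\section{\texorpdfstring{$q$}{q}-Witt vectors and \texorpdfstring{$q$}{q}-de Rham--Witt complexes}\label{sec:witt}

\subsection{Ordinary Witt vectors}

\begin{numpar}{Recollections.}\label{par:witt}
The following can be found in \cite[\S1]{Hes}. For a ring $B$, let $\W_m(B)$ be the ring of big Witt vectors indexed by the divisors of $m$. It has ghost maps $\gh_e\colon\W_m(B)\to B$ for $e\mid m$, which are jointly injective if $B$ is torsion-free, and a Teichm\"uller lift $\tau_m$ with $\gh_e\tau_m(b)=b^e$. For $m=ud$ there are a ring map $F_u\colon\W_m(B)\to\W_d(B)$ and an additive map $V_u\colon\W_d(B)\to\W_m(B)$, both multiplicative in the index $u$. We have $\gh_eF_u=\gh_{eu}$, so that $F_m=\gh_m$. The map $\gh_eV_u$ equals $u\gh_{e/u}$ if $u\mid e$, and $0$ otherwise. Moreover,
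\[
V_u(x)y=V_u(xF_uy)\,,\qquad F_u\tau_m(b)=\tau_d(b)^u\,,\qquad F_\ell V_p=V_pF_\ell\quad\text{for primes }\ell\neq p\,.
\]
The kernel of $\gh_1$ is $\sum_{p\mid m}\im V_p$. Finally, if $B$ is a torsion-free $\Lambda$-ring, Dwork's lemma provides a ring map $s_m\colon B\to\W_m(B)$ with $\gh_es_m=\psi^e$. For $B=P$ we have $s_m(T_i)=\tau_m(T_i)$.
\end{numpar}

The next result is due to van der Kallen \cite[Theorem~2.4]{vdK} and Borger \cite[Theorem~B]{Bor1}, \cite[Corollary~15.4]{Bor2}. It is stated in this form in \cite[\S1.1]{Cha}, and it is an input to \cite{W1} as well.

\begin{thm}\label{thm:vdK}
If $B\to B'$ is \'etale, then so is $\W_m(B)\to\W_m(B')$. For $d\mid m$, the natural map
\[
\W_m(B')\otimes_{\W_m(B),F_{m/d}}\W_d(B)\longrightarrow\W_d(B')
\]
is an isomorphism.
\end{thm}

\begin{lem}\label{lem:c}
Let $B$ be a torsion-free $\Lambda$-ring. The elements $V_{m/d}s_d(b)$, for $d\mid m$ and $b\in B$, generate $\W_m(B)$ as a group. There is a ring map
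\[
c_m\colon\W_m(B)\longrightarrow B[q]/(q^m-1)\quad\text{with}\quad c_m\bigl(V_{m/d}s_d(b)\bigr)=[m/d]_{q^d}\,\psi^d(b)\,.
\]
For $m=ud$, it satisfies
\begin{equation}\label{eq:c}
c_mV_u=[u]_{q^d}\,c_d\qquad\text{and}\qquad c_dF_u\equiv c_m\mod(q^d-1)\,.
\end{equation}
In particular, $c_m\equiv\gh_m$ modulo $q-1$.
\end{lem}

\begin{proof}
Since $x-s_m(\gh_1x)$ lies in $\sum_p\im V_p$, the first claim follows by induction on $m$. As $B$ is flat over $\Z$, the ring $B[q]/(q^m-1)$ embeds into $\prod_{e\mid m}B[q]/\Phi_e(q)$, where $\Phi_e$ is the $e$th cyclotomic polynomial. Let $c_m$ be the ring map into this product with components $\psi^e\gh_{m/e}$. The $e$th component of $c_m(V_{m/d}s_d(b))$ is $(m/d)\psi^d(b)$ if $e\mid d$, and $0$ otherwise. These are the components of $[m/d]_{q^d}\psi^d(b)$, so $c_m$ lands in $B[q]/(q^m-1)$. The first relation in \eqref{eq:c} is clear on generators, and the second is clear on components.
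\end{proof}

\subsection{The universal properties}

Let $B$ be any $A$-algebra. The two initial objects below exist for formal reasons, as they can be written down by generators and relations.

\begin{defi}\label{def:qW}
Consider systems $(W_m)_{m\geqslant1}$, where $W_m$ is a commutative $A[q]/(q^m-1)$-algebra, equipped with:
\begin{enumerate}
\item ring maps $\W_m(B)\to W_m$ that are given on $\W_m(A)$ by $c_m\colon\W_m(A)\to A[q]/(q^m-1)$;
\item for $m=ud$, an $A[q]$-algebra map $F_u\colon W_m\to W_d$ and an $A[q]$-linear map $V_u\colon W_d\to W_m$, compatible with those on Witt vectors, such that $F_uV_u=u$ and $V_uF_u=[u]_{q^d}$.
\end{enumerate}
The initial such system consists of the rings of \emph{relative $q$-Witt vectors} $\qW_m(B/A)$.\footnote{In \cite[Definitions~2.8 and~2.40]{W1} this is done in two stages, first over $\Z[q]$ and then over $A[q]$. We have composed the two universal properties.}
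\end{defi}

\begin{defi}[{\cite[Definitions~3.1 and~3.13]{W1}}]\label{def:qDRW}
A \emph{$q$-$V$-system over $B$} consists of commutative dg $A[q]$-algebras $(E_m)_{m\geqslant 1}$, $A[q]$-algebra maps $\qW_m(B/A)\to E_m^0$, and graded $A[q]$-linear maps $V_u\colon E_d\to E_m$ for $m=ud$. The $V_u$ must be compatible with those on $q$-Witt vectors, and must satisfy $V_uV_{u'}=V_{uu'}$ as well as
\begin{align}
V_u(\omega)\,\dd V_u(\eta)&=V_u(\omega\,\dd\eta)\,,\tag{$V$}\label{eq:V}\\
V_u(\omega)\,\dd\tau_m(b)&=V_u\bigl(\omega\,\tau_d(b)^{u-1}\,\dd\tau_d(b)\bigr)\tag{$\tau$}\label{eq:tau}
\end{align}
for all $\omega,\eta\in E_d$ and $b\in B$. The initial $q$-$V$-system consists of the \emph{$q$-de Rham--Witt complexes} $\qW_m\Omega^*_{B/A}$. We'll write $E_m(B)\coloneqq\qW_m\Omega^*_{B/A}$.
\end{defi}

\begin{numpar}{First consequences.}\label{par:first}
We use the same name for a Witt vector and for its image in $E_m(B)$. An initial system has no proper subsystem. Hence $\qW_m(B/A)$ is spanned over $A[q]$ by $\W_m(B)$. For the same reason, $E_m(B)$ is spanned over $A[q]$ by the forms $x_0\,\dd x_1\cdots\dd x_r$ with $x_i\in\W_m(B)$. Indeed, these spans are dg subalgebras, and \eqref{eq:V} gives
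\begin{equation}\label{eq:Vform}
V_u(x_0\,\dd x_1\cdots\dd x_r)=V_u(x_0)\,\dd V_u(x_1)\cdots\dd V_u(x_r)\,.
\end{equation}
For $m=ud$, $\omega\in E_d(B)$, and $y\in\W_m(B)$, we also have
\begin{equation}\label{eq:rules}
V_u(\omega)\,y=V_u(\omega\,F_uy)\qquad\text{and}\qquad V_u(\dd\omega)=u\,\dd V_u(\omega)\,.
\end{equation}
The first rule follows from \eqref{eq:Vform} and the same rule for Witt vectors. For the second, \eqref{eq:V} shows $V_u(\dd\omega)=V_u(1)\,\dd V_u(\omega)=[u]_{q^d}\,\dd V_u(\omega)$, and $q^d-1$ kills $\omega$.
\end{numpar}

If Frobenius operators on forms were available, the next lemma would follow from the projection formula. It can be proved without them.

\begin{lem}\label{lem:ideal}
For every prime $p\mid m$, the image of $V_p\colon E_{m/p}(B)\to E_m(B)$ is an ideal.
\end{lem}

\begin{proof}
We argue by induction on $m$. By \eqref{eq:rules} and \eqref{eq:V}, $\im V_p$ is stable under multiplication by $\W_m(B)$ and by $\im(\dd V_p)$. In view of \eqref{eq:Vform}, it remains to show
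\[
V_p(x)\,\dd y\in\im V_p\qquad\text{for }x\in\W_{m/p}(B)\text{ and }y\in\W_m(B)\,.
\]
By additivity, we may assume that $y=\tau_m(b)$ or that $y=V_\ell(z)$ for a prime $\ell\mid m$. The first case is \eqref{eq:tau}, and the case $\ell=p$ is \eqref{eq:V}. So let $\ell\neq p$. Since $q^{m/p}-1$ kills $V_p(x)$, we have
\[
p\,V_p(x)\,\dd y=V_p(x)\,\dd\bigl([p]_{q^{m/p}}\,y\bigr)=V_p(x)\,\dd V_p(F_py)=V_p(x\,\dd F_py)\in\im V_p\,.
\]
On the other hand, \eqref{eq:rules} gives
\[
\ell\,V_p(x)\,\dd y=V_p(x)\,V_\ell(\dd z)=V_\ell\bigl(V_p(F_\ell x)\,\dd z\bigr)\,.
\]
By the case $m/\ell$ of the lemma, this lies in $\im(V_\ell V_p)=\im(V_pV_\ell)\subseteq\im V_p$. As $p$ and $\ell$ are coprime, the claim follows.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-Hodge complex}\label{sec:hodge}

From now on we fix an \'etale map $\square\colon P\to R$. By flatness, $T_i$ is a nonzerodivisor in $R$, and both $R$ and $R/T_i$ are torsion-free. Since $q^m-1=m(q-1)+\dotsb$, it follows that $q^m-1$ is a nonzerodivisor in $R\qpow$ and in $(R/T_i)\qpow$.

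\begin{numpar}{The complex and its product.}\label{par:hodge}
By infinitesimal lifting, there is a unique $A\qpow$-algebra endomorphism $\gamma_i$ of $R\qpow$ that is the identity modulo $q-1$, sends $T_i$ to $qT_i$, and fixes the other $T_j$. By uniqueness of lifts, the $\gamma_i$ commute and $\gamma_i$ is the identity modulo $T_i$. For $I=\{i_1<\dots<i_r\}$, put $\dd T_I=\dd T_{i_1}\wedge\dots\wedge\dd T_{i_r}$ and $\gamma_I=\gamma_{i_1}\cdots\gamma_{i_r}$. Then $\qHdg^*_{R/A,\square}=\bigoplus_IR\qpow\,\dd T_I$, with differential and product
\[
\nabla(f\,\dd T_I)=\sum_{i=1}^n\frac{\gamma_i(f)-f}{T_i}\,\dd T_i\wedge\dd T_I\,,\qquad(f\,\dd T_I)(f'\,\dd T_J)=f\gamma_I(f')\,\dd T_I\wedge\dd T_J\,.
\]
This is an associative dg algebra: after inverting the $T_i$, the map $\nabla$ is the graded commutator with the square-zero element $\sum_iT_i^{-1}\dd T_i$. The same formulas define an uncompleted dg algebra
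\[
K\coloneqq\bigoplus_IP[q]\,\dd T_I\,,
\]
which maps to $\qHdg^*_{R/A,\square}$.
\end{numpar}

\begin{numpar}{Operators on cohomology.}\label{par:operators}
Let $(B,C)$ be one of the pairs $(P,K)$ and $(R,\qHdg^*_{R/A,\square})$, and put $H_m(C)\coloneqq\HH^*(C/(q^m-1))$. A class is represented by some $\omega\in C$ with $\nabla\omega\in(q^m-1)C$. The \emph{Bockstein differential}
\[
\beta[\omega]\coloneqq\bigl[\nabla\omega/(q^m-1)\bigr]
\]
makes $H_m(C)$ an associative dg $A[q]$-algebra. Its degree-$0$ part is central, because a $0$-cocycle of $C/(q^m-1)$ is fixed by all $\gamma_i$.

For $m=ud$, let $F_u\colon H_m(C)\to H_d(C)$ be induced by the projection, and let $V_u\colon H_d(C)\to H_m(C)$ be induced by multiplication with $[u]_{q^d}$. Then $F_u$ is a ring map. The following identities are immediate on representatives:
\begin{equation}\label{eq:FV}
\begin{gathered}
F_uV_u=u\,,\qquad V_uF_u=[u]_{q^d}\,,\qquad F_u\beta V_u=\beta\,,\qquad\beta F_u=uF_u\beta\,,\\
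V_u(\omega)\,\eta=V_u(\omega\,F_u\eta)\,,\qquad\eta\,V_u(\omega)=V_u\bigl(F_u(\eta)\,\omega\bigr)\,.
\end{gathered}
\end{equation}
\end{numpar}

\begin{lem}\label{lem:extend}
Assume that all $H_m(C)$ are torsion-free. Let $c_m\colon\W_m(B)\to H_m(C)^0$ be ring maps that satisfy \eqref{eq:c} and are given on $\W_m(A)$ by Lemma~\ref{lem:c}. Then the $c_m$ extend to maps of dg $A[q]$-algebras $c_m\colon E_m(B)\to H_m(C)$ that commute with all $V_u$.
\end{lem}

\begin{proof}
We'll show that the graded centres of the $H_m(C)$ form a $q$-$V$-system over $B$. They are stable under $\beta$ by the Leibniz rule, and under $V_u$ by the second line of \eqref{eq:FV}. Their odd elements square to zero, since there is no $2$-torsion. Their degree-$0$ parts $H_m(C)^0$ form a system as in Definition~\ref{def:qW}, so they receive maps from $\qW_m(B/A)$. Axiom \eqref{eq:V} holds because
\[
V_u(\omega)\,\beta V_u(\eta)=V_u(\omega\,F_u\beta V_u\eta)=V_u(\omega\,\beta\eta)\,.
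\]
For \eqref{eq:tau}, put $x=c_m(\tau_m(b))$ and $y=c_d(\tau_d(b))$, so that $F_ux=y^u$. Then $uF_u\beta x=\beta(y^u)=uy^{u-1}\beta y$. Cancelling $u$, we get $V_u(\omega)\,\beta x=V_u(\omega\,F_u\beta x)=V_u(\omega\,y^{u-1}\beta y)$.
\end{proof}

\section{Proof of the main result I: Polynomial rings}\label{sec:poly}

This section proves the theorem for $P$, in the following uncompleted form.

\begin{prop}\label{prop:poly}
Let $m\geqslant1$.
\begin{enumerate}
\item In each degree, $H_m(K)$ is a direct sum of modules of the form $A[q]/(q^g-1)$ with $g\mid m$.
\item The maps $c_m\colon\W_m(P)\to P[q]/(q^m-1)$ from Lemma~\ref{lem:c} extend to isomorphisms of dg $A[q]$-algebras $c_m\colon E_m(P)\to H_m(K)$ that commute with all $V_u$.
\end{enumerate}
\end{prop}

\begin{numpar}{Weights.}\label{par:weights}
Put $e_i=\dd T_i/T_i$. For $k\in\Z_{\geqslant0}^n$, let $L_k=\bigoplus_{k_i>0}\Z e_i$. We identify $k$ with $\sum_ik_ie_i\in L_k$, and we omit the symbol $\wedge$ in products in exterior algebras. The de Rham complex of $\Z[T_1,\dots,T_n]$ is
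\[
\Omega=\bigoplus_kT^k\cdot{\textstyle\bigwedge^*}L_k\,,\qquad\dd(T^k\lambda)=T^k\,k\lambda\,.
\]
As a graded module, $K=A[q]\otimes\Omega$, and its differential is
\begin{equation}\label{eq:nabla}
\nabla(T^k\lambda)=T^k\sum_i(q^{k_i}-1)\,e_i\lambda\,.
\end{equation}
We write $s_m\colon\Omega\to E_m(P)$ for the map of dg rings that sends $T_i$ to $s_m(T_i)=\tau_m(T_i)$.
\end{numpar}

We need one lemma for each side of the comparison.

\begin{lem}\label{lem:span}
The $A[q]$-module $E_m(P)$ is spanned by the elements
\[
V_{m/g}s_g(T^{k/g}\lambda)\qquad\text{and}\qquad\dd V_{m/g}s_g(T^{k/g}\lambda)\,,
\]
where $k\in\Z_{\geqslant0}^n$, $g=\gcd(m,k_1,\dots,k_n)$, and $\lambda\in\bigwedge^*L_k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ideal}, $J=\sum_{p\mid m}(\im V_p+\im\dd V_p)$ is a dg ideal of $E_m(P)$. Modulo $J$, every Witt vector is a sum of elements $s_m(aT^k)=\psi^m(a)s_m(T^k)$ with $a\in A$. So \ref{par:first} shows $E_m(P)=A[q]\cdot s_m(\Omega)+J$. Using $V_p\dd=p\,\dd V_p$ and induction on $m$, we find that $E_m(P)$ is spanned by the elements
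\[
V_{m/d}s_d(T^l\lambda)\qquad\bigl(d\mid m,\ l\in\Z_{\geqslant0}^n,\ \lambda\in{\textstyle\bigwedge^*}L_l\bigr)
\]
and their differentials.

Given such an element, put $k=dl$ and let $g$ be as in the statement. Then $g=rd$ for an integer $r$. Let $\phi$ be the ring endomorphism of $\Omega$ given by $T^j\mu\mapsto T^{rj}\mu$. The elements $\eta\in\Omega$ such that
\[
V_r(\omega)\,s_g(\eta)=V_r\bigl(\omega\,s_d(\phi\eta)\bigr)\qquad\text{for all }\omega\in E_d(P)
\]
form a subring. It contains $T_i$ by \eqref{eq:rules} and $\dd T_i$ by \eqref{eq:tau}, so it is all of $\Omega$. Take $\omega=1$ and $\eta=T^{k/g}\lambda$, and apply $V_{m/g}$. This yields
\[
V_{m/d}s_d(T^l\lambda)=[r]_{q^d}\,V_{m/g}s_g(T^{k/g}\lambda)\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:koszul}
Let $L$ be a finite free module over a ring $B$, let $v\in L$, and let $t,h\in B$ be nonzerodivisors. Assume that $h$ and the coordinates of $v$ generate the unit ideal. Put
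\[
X={\textstyle\bigwedge^*}L\,,\qquad\widetilde X={\textstyle\bigwedge^*}(L\oplus Be_0)=X\oplus e_0X\,,\qquad w=v-he_0\,.
\]
Then $\pi(\lambda+e_0\mu)=h\lambda+v\mu$ induces an isomorphism of graded modules from $\widetilde X/(t,w)$ to the cohomology of the complex $X/th$ whose differential is multiplication by $tv$.
\end{lem}

\begin{proof}
Choose a linear form that takes the value $1$ on $w$. Contraction $\iota$ with this form satisfies $\iota(w\xi)+w\,\iota(\xi)=\xi$. So the kernel of multiplication by $w$ on $\widetilde X$ is $w\widetilde X$. We have
\begin{equation}\label{eq:w}
w(\lambda+e_0\mu)=v\lambda-e_0(h\lambda+v\mu)\,.
\end{equation}
If $h\lambda+v\mu=0$, then $hv\lambda=0$ and thus $v\lambda=0$. Hence \eqref{eq:w} shows $\ker\pi=\ker w=w\widetilde X$.

The preimage in $X$ of the cocycles of $X/th$ is $Z=\{x\in X\mid vx\in hX\}$. Clearly $\im\pi\subseteq Z$. Conversely, if $vx=-hy$, then $y+e_0x\in\ker\pi=w\widetilde X$, and so $x\in\im\pi$ by \eqref{eq:w}. Thus $\pi$ identifies $\widetilde X/w\widetilde X$ with $Z=hX+vX$. The cohomology is $Z/(thX+tvX)=Z/tZ$.
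\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For a weight $k$, put
\[
g=\gcd(m,k_1,\dots,k_n)\,,\quad u=m/g\,,\quad\kappa=k/g\,,\quad t=q^g-1\,,\quad h=[u]_{q^g}\,,\quad v=\sum_i[\kappa_i]_{q^g}\,e_i\,.
\]
By Euclid's algorithm, $q^m-1$ and the $q^{k_i}-1$ generate the ideal $(t)$ of $\Z[q]$. So $h$ and the $[\kappa_i]_{q^g}$ generate the unit ideal. By \eqref{eq:nabla}, the weight-$k$ summand of $K/(q^m-1)$ is the complex of Lemma~\ref{lem:koszul} for $B=A[q]$ and $L=A[q]\otimes L_k$. Since $w\equiv\kappa-ue_0$ modulo $t$, the lemma identifies the cohomology of this summand with
\[
M_k\coloneqq A[q]/(q^g-1)\otimes{\textstyle\bigwedge^*}\bigl((L_k\oplus\Z e_0)/\Z(\kappa-ue_0)\bigr)\,.
\]
We obtain an isomorphism
\[
\pi\colon\bigoplus_kM_k\xrightarrow{\ \cong\ }H_m(K)\,,\qquad M_k\ni\lambda+e_0\mu\longmapsto\bigl[T^k(h\lambda+v\mu)\bigr]\,.
\]
The vector $\kappa-ue_0$ is primitive, so $M_k$ is degree-wise free over $A[q]/(q^g-1)$. This proves~(a).

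In particular, all $H_m(K)$ are torsion-free. The image of $c_m$ on $\W_m(P)$ is additively generated by the elements $[m/d]_{q^d}\psi^d(a)T^{dl}$, which are cocycles modulo $q^m-1$ by \eqref{eq:nabla}. So Lemma~\ref{lem:extend} provides maps $c_m\colon E_m(P)\to H_m(K)$, and we must show that they are bijective.

Define an $A[q]$-linear map
\[
\rho\colon\bigoplus_kM_k\longrightarrow E_m(P)\,,\qquad M_k\ni\lambda+e_0\mu\longmapsto V_us_g(T^\kappa\lambda)+\dd V_us_g(T^\kappa\mu)\,,
\]
where $\lambda,\mu\in\bigwedge^*L_k$. This is well defined. Indeed, $q^g-1$ kills $E_g(P)$, and the element $(\kappa-ue_0)(\lambda+e_0\mu)=\kappa\lambda-e_0(u\lambda+\kappa\mu)$ is sent to
\[
(V_u\dd-u\,\dd V_u)\,s_g(T^\kappa\lambda)-\dd V_u\dd\,s_g(T^\kappa\mu)\,,
\]
which vanishes by \eqref{eq:rules}. By Lemma~\ref{lem:span}, $\rho$ is surjective.

It remains to check $c_m\rho=\pi$, since then $\rho$ is also injective and $c_m=\pi\rho^{-1}$. The ring map $c_gs_g$ sends $T_i$ to $[T_i^g]$ and $\dd T_i$ to $\beta[T_i^g]=[T_i^{g-1}\dd T_i]$. In $K$, the element $\dd T_i$ commutes with $T_j$ for $j\neq i$. Hence $c_gs_g(T^\kappa\lambda)=[T^k\lambda]$. It follows that
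\[
c_m\rho(\lambda+e_0\mu)=[hT^k\lambda]+\beta[hT^k\mu]=\bigl[T^k(h\lambda+v\mu)\bigr]\,,
\]
because $\nabla(hT^k\mu)=th\,T^kv\mu$ and $th=q^m-1$.
\end{proof}

\begin{rem}
Sending $e_0$ to $k/m\in L_k\otimes\mathbb{Q}$ turns $\rho$ into a closed formula:
\[
\qW_m\Omega^i_{P/A}\cong\bigoplus_{k\in\Z_{\geqslant0}^n}A[q]/\bigl(q^{\gcd(m,k_1,\dots,k_n)}-1\bigr)\otimes{\textstyle\bigwedge^i}\bigl(L_k+\Z\tfrac km\bigr)\,.
\]
\end{rem}

\section{Proof of the main result II: The general case}\label{sec:etale}

Put $S_m\coloneqq R\qpow/(q^m-1)$ and $H_m\coloneqq\HH^*(\qHdg^*_{R/A,\square}/(q^m-1))$, so that $H_m^0\subseteq S_m$. Here is the precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $A$ be a torsion-free $\Lambda$-ring and $(R,\square)$ a framed smooth $A$-algebra. There is a unique family of dg $A[q]$-algebra maps $c_m\colon\qW_m\Omega^*_{R/A}\to H_m$ with the following properties:
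\begin{enumerate}
\item the $c_m$ commute with all $V_u$;
\item $c_m(\tau_m(T_i))=T_i^m$ for all $i$;
\item for $x\in\W_m(R)$, the image of $c_m(x)$ in $S_m/(q-1)=R$ is $\gh_m(x)$.
\end{enumerate}
For every $m\geqslant1$, the algebra $H_m$ is $(q-1)$-adically complete, and $c_m$ induces an isomorphism
\[
\bigl(\qW_m\Omega^*_{R/A}\bigr)^\wedge\xrightarrow{\ \cong\ }H_m\,.
\]
\end{thm}

The proof needs a standard fact about completions. Call a $\Z[q]$-module \emph{bounded} if a single power of $q-1$ kills all of its $(q-1)$-power torsion. Finitely generated $\Z[q]$-modules are bounded, hence so are their tensor products with torsion-free abelian groups.

\begin{lem}\label{lem:completion}
\leavevmode
\begin{enumerate}
\item An exact sequence $0\to M'\to M\to M''\to0$ of $\Z[q]$-modules with $M''$ bounded stays exact after completion.
\item If the terms and the cohomology groups of a complex $C$ are bounded, then $\HH^*(C)\to\HH^*(C^\wedge)$ identifies the target with $\HH^*(C)^\wedge$.
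\item If $M$ is torsion-free and $M/p$ is bounded for all primes $p$, then $M^\wedge$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
If $(q-1)^b$ kills the $(q-1)$-power torsion of $M''$, then $M'\cap(q-1)^{N+b}M\subseteq(q-1)^NM'$ for all $N$. So the completed sequence is the limit of the exact sequences
\[
0\longrightarrow M'/\bigl(M'\cap(q-1)^NM\bigr)\longrightarrow M/(q-1)^N\longrightarrow M''/(q-1)^N\longrightarrow0\,.
\]
The transition maps are surjective, which proves (a). For (b), let $Z^i$ and $B^i$ be the cocycles and coboundaries, and apply (a) to $0\to Z^i\to C^i\to B^{i+1}\to0$ and $0\to B^i\to Z^i\to\HH^i(C)\to0$. For (c), apply (a) to $0\to M\xrightarrow{p}M\to M/p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step~1: The map in degree $0$.} By Lemma~\ref{lem:completion}(a), $S_d$ is the completion of $R[q]/(q^d-1)$. Since $\W_m(P)\to\W_m(R)$ is \'etale by Theorem~\ref{thm:vdK}, we have the following lifting principle.
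\begin{enumerate}
\item[$(*)$] \emph{Ring maps $\W_m(R)\to S_d$ correspond bijectively to pairs of ring maps $\W_m(P)\to S_d$ and $\W_m(R)\to S_d/(q-1)=R$ that induce the same map $\W_m(P)\to R$.}
\end{enumerate}
Let $c_m\colon\W_m(R)\to S_m$ be the map that is given on $\W_m(P)$ by Lemma~\ref{lem:c} and modulo $q-1$ by $\gh_m$.

These maps satisfy \eqref{eq:c}. The congruence $c_dF_u\equiv c_m$ follows from $(*)$. Given this, $c_mV_u$ and $[u]_{q^d}c_d$ are both $\W_m(R)$-linear maps $\W_d(R)\to S_m$, where $\W_m(R)$ acts on the source via $F_u$ and on the target via $c_m$. They agree on $\W_d(P)$, which generates the source by Theorem~\ref{thm:vdK}. So they are equal.

Moreover, $c_m$ lands in $H_m^0$. We have $\gamma_ic_m=c_m$ on $\W_m(P)$ by Proposition~\ref{prop:poly}, and hence on $\W_m(R)$ by $(*)$. So if $f\in R\qpow$ lifts an element of the image, then $\gamma_i(f)-f=(q^m-1)f_i$ for some $f_i\in R\qpow$. The left-hand side is divisible by $T_i$, and $q^m-1$ is a nonzerodivisor modulo $T_i$. Thus $T_i$ divides $f_i$, which means that $\nabla f\equiv0$ modulo $q^m-1$.

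\emph{Step~2: Base change for cohomology.} By the Leibniz rule, the differentials are linear over $0$-cocycles. So $x\otimes\omega\mapsto c_m(x)\omega$ defines a map of complexes
\[
C\coloneqq\W_m(R)\otimes_{\W_m(P)}K/(q^m-1)\longrightarrow\qHdg^*_{R/A,\square}/(q^m-1)\,.
\]
We claim that it identifies the target with $C^\wedge$. With respect to the bases $\dd T_I$, it is a finite sum of copies of the ring map
\[
\W_m(R)\otimes_{\W_m(P)}P[q]/(q^m-1)\longrightarrow S_m\,.
\]
Modulo $(q-1)^N$, this is a map of \'etale algebras over $P[q]/(q^m-1,(q-1)^N)$. Modulo $q-1$, it is the isomorphism of Theorem~\ref{thm:vdK} for $d=1$. Hence it is an isomorphism modulo every $(q-1)^N$, as claimed.

By flatness, $\HH^*(C)=\W_m(R)\otimes_{\W_m(P)}H_m(K)$. The module $K/(q^m-1)$ is bounded. By Proposition~\ref{prop:poly}(a), so are $H_m(K)$ and all $H_m(K)/p$, and $H_m(K)$ is torsion-free. Flat base change preserves these properties. Lemma~\ref{lem:completion} now shows that
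\begin{equation}\label{eq:basechange}
\bigl(\W_m(R)\otimes_{\W_m(P)}H_m(K)\bigr)^\wedge\xrightarrow{\ \cong\ }H_m\,,
\end{equation}
and that $H_m$ is complete and torsion-free.

\emph{Step~3: The isomorphism.} By Steps~1 and~2, Lemma~\ref{lem:extend} applies. It yields maps $c_m\colon E_m(R)\to H_m$ with properties (a)--(c). Every $q$-$V$-system over $R$ is also one over $P$, so we can form the maps
\[
\W_m(R)\otimes_{\W_m(P)}E_m(P)\xrightarrow{\ \alpha\ }E_m(R)\xrightarrow{\ c_m\ }H_m\,.
\]
The image of $\alpha$ is an $A[q]$-subalgebra containing $\W_m(R)$. It also contains $\dd\W_m(R)$, because $\Omega^1_{\W_m(R)/\W_m(P)}=0$. So $\alpha$ is surjective by \ref{par:first}, and hence so is its completion $\alpha^\wedge$.

The two dg $A[q]$-algebra maps $E_m(P)\to E_m(R)\to H_m$ and $E_m(P)\to H_m(K)\to H_m$ agree on $\W_m(P)$, so they are equal by \ref{par:first}. Under the isomorphism $E_m(P)\cong H_m(K)$ of Proposition~\ref{prop:poly}(b), the composition $c_m^\wedge\alpha^\wedge$ is therefore the isomorphism \eqref{eq:basechange}. Since $\alpha^\wedge$ is surjective, both $\alpha^\wedge$ and $c_m^\wedge$ are bijective.

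\emph{Step~4: Uniqueness.} By Lemma~\ref{lem:c}, the image of $\W_m(P)$ in $E_m(R)$ lies in the $A$-span of the elements $V_{m/d}(\tau_d(T_1)^{k_1}\cdots\tau_d(T_n)^{k_n})$. So (a) and (b) determine $c_m$ on $\W_m(P)$. Then (c) and $(*)$ determine it on $\W_m(R)$, and \ref{par:first} determines it everywhere.
\end{proof}

\begin{rem}\label{rem:same}
Let us check that Theorem~\ref{thm:main} contains \cite[Theorem~4.27]{W1}. There, $A$ is \emph{perfectly covered}: it has a faithfully flat $\Lambda$-map to a $\Lambda$-ring whose Adams operations are bijective. In any $\Lambda$-ring, the $p$-derivation $\delta$ attached to $\psi^p$ satisfies $\delta(px)=\psi^p(x)-p^{p-1}x^p$. So $px=0$ implies $\psi^p(x)=0$. Hence the cover is torsion-free, and so is its subring $A$.

The comparison map of \cite[Construction~4.26]{W1} commutes with the Verschiebungen by definition. In degree $0$ it is glued, in \cite[Construction~4.22]{W1}, from $\gh_m$ with values in $R[1/N]\supseteq R$ and from the maps $c_{p^{v_p(m)}}\circ F_{m/p^{v_p(m)}}$ attached to the Frobenius lifts $T_i\mapsto T_i^p$ on the $p$-completions of $R$. Each of these sends $\tau_m(T_i)$ to $T_i^m$. So that map has properties (a)--(c), and it coincides with ours.
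\end{rem}

\end{document}
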